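\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pp}{\mathfrak{p}}
\def\e{\epsilon}
\def\g{\gamma}
\def\G{\Gamma}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{Systoles and volumes of hyperbolic $n$-manifolds}
\author{Claude}
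\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 4$ and all small $\e>0$, we construct a closed hyperbolic $n$-manifold with systole $\e+O(\e^3)$ and volume $O(\e^{2-n})$. The shortest geodesic has trivial holonomy, and for such geodesics this volume is optimal up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

In dimensions 2 and 3, the systole of a closed hyperbolic manifold can tend to zero while the volume stays bounded. Agol \cite{Agol} obtained arbitrarily small systoles in dimension 4 by ``inbreeding'': he cut an arithmetic manifold along two nearby totally geodesic hypersurfaces and doubled. This was extended to all dimensions by Belolipetsky and Thomson \cite{BT} and by Bergeron, Haglund and Wise \cite{BHW}. It is now known that the examples need not be quasi-arithmetic \cite{Douba}, that systoles are dense in $(0,\infty)$ \cite{DH}, and that they remain dense when the holonomy is recorded too \cite{HZ}.

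For $n\geq4$ a small systole forces a large volume. Using work of Bridgeman and Kahn \cite{BK}, Belolipetsky and Thomson showed that an inbred $n$-manifold with systole $\e$ has volume at least $c\,\e^{2-n}$ (see \cite{BB} for explicit constants). They noted that the same bound holds whenever the shortest geodesic has trivial holonomy. They also raised the question of how close it is to the truth, and gave a sequence of examples of volume $O(\e^{-8(n+1)^2})$, which is the best upper bound that we know of. In this paper we show that the lower bound is attained up to a constant, for every $n\geq4$ and every small $\e$ (Theorem \ref{systole}). In dimension 4 this replaces $\e^{-200}$ by $\e^{-2}$. In particular, the Bridgeman--Kahn bound for volume in terms of the shortest orthogeodesic has the right order, and the Margulis tube about an arbitrarily short geodesic can hold a definite fraction of the volume.

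Instead of asking one arithmetic lattice to accommodate both hypersurfaces, we pass from one to the other through a bounded number of commensurable lattices, chosen by a random walk. The lattice changes across hypersurfaces which need not be totally geodesic. Consecutive lattices meet in a subgroup whose index is a small power of $1/\e$, and the main point is to build the hypersurface between them without losing this index as a factor in the volume. The last section discusses nontrivial holonomy, where we have the same upper bound but no matching lower bound.

\section{Subgroup separability}

Fix $n\geq4$. We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$, and use ``bounded'' and $O(\cdot)$ in the same sense. The closed $r$-neighborhood of $Z$ is $\NN_r(Z)$. The {\it size} of a compact subset of a hyperbolic manifold is the least number of unit balls which cover it. Passing to a bounded neighborhood changes the size by a bounded factor.

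We work in $\HH^N$ for both $N=n$ and $N=n-1$. Let $\phi=\frac{1+\sqrt5}{2}$ and $\OO=\ZZ[\phi]$. Let $f$ be the form $\langle1,\dots,1,-\phi\rangle$ in $N+1$ variables, and let $G=\Isom^+(\HH^N)$ be the identity component of $\SO(f,\RR)$. For a nonzero ideal $I\subset\OO$, let $\G(I)<G$ consist of the matrices over $\OO$ which are congruent to $1$ modulo $I$ and lift to $\Spin(f,\QQ(\sqrt5))$. This is a cocompact lattice.

The hyperplanes $e^\perp$ with $e\in\OO^{N+1}$ are dense among all hyperplanes. By cocompactness we may choose finitely many of them whose $\G(\OO)$-translates, called {\it walls}, satisfy
\begin{itemize}
\item[(W1)] any two hyperplanes at distance $1$ are strictly separated by a wall.
\end{itemize}
The walls are locally finite. If $I$ is deep enough, then $\G=\G(I)$ is torsion-free and
\begin{itemize}
\item[(W2)] distinct walls in one $\G$-orbit are more than $100$ apart, and no element of $\G$ exchanges the sides of a wall;
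\item[(W3)] if $w,w'$ are walls within $100$ of each other, and $w$ crosses a $\G$-translate of $w'$, then $w$ crosses $w'$.
\end{itemize}
This follows as in \cite[Lemma 3.1]{BT}. If $e^\perp$ is within $100$ of both $(e')^\perp$ and $(\g e')^\perp$, then $(e,\g e')-(e,e')$ is an element of $I$ which is bounded in both real embeddings (in the second by Cauchy--Schwarz), so it vanishes. This gives (W3). For $e=e'$ it gives $\g e=e$, hence (W2). We fix one $I$ which works for both values of $N$.

Let $\XX$ be Sageev's CAT(0) cube complex dual to the walls \cite{Sageev,BHW}. A vertex is a choice of an open side of each wall, such that any two chosen sides meet and all but finitely many contain a given point. Two vertices are joined by an edge if they differ at one wall. A {\it generic} point $z$, one lying on no wall, determines a vertex $v_z$.

The upper half-space model shows that
\begin{equation}\label{tangent}
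\parbox{.8\textwidth}{a geodesic segment from a ball to a half-space externally tangent to it passes within $2$ of the point of tangency.}
\end{equation}
Applying this to the chosen side farthest from a base point, we find for each vertex $v$ a point $p(v)$ within $2$ of all its chosen sides. By (W1), $p(v)$ is unique up to distance $5$, and is within $8$ of the wall of any edge at $v$. So $\G$ acts freely and cocompactly on $\XX$. We take $p$ equivariant. A unit ball contains $p(v)$ for boundedly many $v$. For a closed convex set $Z\subset\HH^N$, let $Q(Z)$ be the set of vertices which choose the side containing $Z$ for every wall disjoint from $Z$. Then $Q(Z)$ is convex, it contains $v_z$ for generic $z\in Z$, and $p(Q(Z))\subset\NN_3(Z)$ by (W1).

{\it Label} each wall, and each edge dual to it, by the $\G$-orbit of the wall. Write $s\perp t$ if some wall labelled $s$ crosses some wall labelled $t$. By (W2), a vertex $v$ has at most one edge labelled $s$, and we call its other end $sv$. By (W3), two edges at $v$ labelled $s,t$ span a square exactly when $s\perp t$. Let $\G'=\G(I')$ with $I'\subset I$, and let $Y$ be the vertex set of $\XX/\G'$, on which the labels act as partial involutions. We write $\pi$ for the projection to $Y$.

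A {\it piece} over $Y$ is a finite set $P$ with a map $\pi:P\to Y$ and a partial involution for each label, such that $\pi(sv)=s\pi(v)$ whenever $sv$ is defined. A {\it direction} is a pair $(v,s)$ with $s\pi(v)$ defined. Each direction has a {\it status}: it is an {\it edge} if $sv$ is defined, and otherwise it either carries a {\it sign} $+$ or $-$, or is {\it open}. For directions $(v,s),(v,t)$ with $s\perp t$ we require:
\begin{itemize}
\item[(P1)] if $(v,t)$ is an edge then $(tv,s)$ has the same status as $(v,s)$, and if both are edges then $stv=tsv$;
\item[(P2)] $(v,s)$ and $(v,t)$ do not have opposite signs.
\end{itemize}
An {\it embedding} of pieces is an injection preserving $\pi$, edges and signs. By (P1), filling in cubes makes $\pi$ a local isometry. So a connected piece has the form $\widetilde P/\Delta$, with $\widetilde P\subset\XX$ convex and $\Delta<\G'$ \cite{HW}.

The following is a form of the canonical completion of Haglund and Wise \cite{HW}, which goes back to Scott's reflection argument \cite{Scott}. Put $\bar sv=sv$ if $sv$ is defined, and $\bar sv=v$ otherwise. If $s\perp t$, then (P1) shows that $\bar s$ and $\bar t$ commute, and that $(v,s)$ and $(\bar tv,s)$ have the same sign or are both unsigned. So $P\times Y$ is a piece with no open directions, under the following rules. We put $\pi(v,y)=y$. When $sy$ is defined, $((v,y),s)$ has the sign of $(v,s)$ if there is one, and is otherwise an edge to $(\bar sv,sy)$. The {\it diagonal} $v\mapsto(v,\pi v)$ embeds $P$ in $P\times Y$.

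This gives separability with a linear bound, as in \cite{HP}.

\begin{lemma}\label{linear}
Let $\Delta<\G$ preserve a closed convex set $Z$, with $Z/\Delta$ compact. Then $Z/\Delta$ embeds in a finite cover of $\HH^N/\G$ whose volume is $\lesssim$ the size of $Z/\Delta$.
\end{lemma}

\begin{proof}
Take $\G'=\G$, and let $P=Q(\NN_1(Z))/\Delta$, with no signs. Then $|P|$ is $\lesssim$ the size of $Z/\Delta$. The component of $P\times Y$ containing the diagonal is the vertex set of $\XX/\G_1$, where $\Delta<\G_1$ and $[\G:\G_1]\leq|P|$. Suppose $\g\in\G_1$ and $\g Z$ meets $Z$. Then $v_z$ and $\g v_z$ both lie in $Q(\NN_1(Z))$ for some generic $z$, and so $\g\in\Delta$ because $P$ embeds.
\end{proof}

Now identify $\HH^{n-1}$ with the hyperplane $L=\{x_1=0\}\subset\HH^n$, and let $H=\Isom^+(L)<\Isom^+(\HH^n)$. Intersecting the groups $\G(I')$ for $N=n$ with $H$ gives those for $N=n-1$. Fix $o\in L$. Let $a_t$ be the translation by $t$ along the normal to $L$ at $o$, and let $L_t=a_tL$. For small $\tau>0$, let $E^\pm$ be the closed half-space bounded by $L_{\pm\tau}$ which misses $L$. Put
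\[
R=\log(1/\tau)+c_0,\qquad \DD=L\cap B(o,R),
\]
where $c_0$ is a large absolute constant. A discrete torsion-free group $\Delta<\Isom^+(\HH^n)$, with quotient $V=\HH^n/\Delta$, is a {\it $\tau$-barrier} if
\begin{itemize}
\item $\NN_2(\DD)\cup E^+\cup E^-$ embeds in $V$;
\item a closed smooth hypersurface $S$, possibly disconnected, divides $V$ into open sets $V^+\supset E^+$ and $V^-\supset E^-$;
\item $\Delta$ preserves a closed convex set $C\supset\NN_2(\DD)$ such that $C/\Delta$ is compact and contains $S$.
\end{itemize}
Its {\it size} is that of $C/\Delta$. It is {\it flat} if $\Delta<H$ and $S=L/\Delta$.

To build barriers, fix $\lambda\in[2,3]$ and let $Q=Q(\NN_\lambda(\DD))$, taken in $\HH^N$. A wall $w$ with $d(w,\DD)>\lambda$ is called {\it open} if $d(w,L)\leq\lambda$. Otherwise it is given the sign of the side of $L$ on which it lies. We make $Q$ a piece over $Y$ by giving each direction which leaves $Q$ the status of its wall. There are no signs when $N=n-1$. {\it Beyond} a wall means on the side not containing $o$.

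An open wall $w$ satisfies
\begin{equation}\label{open}
d(o,w)>R-12.
\end{equation}
Indeed, some $q\in w$ is within $3$ of a point $z\in L-\DD$. If $q'\in w\cap B(o,R-12)$, then by thinness of the quadrilateral $o,z,q,q'$, the point of $[o,z]$ at radius $R-6$ is within $2$ of $[q,q']\subset w$, a contradiction. It follows that the half-space beyond $w$ is seen from $o$ within an angle $\lesssim e^{-R}$ of $L$. On the other hand $E^\pm$ is seen at an angle at least $\tanh\tau$ from $L$. We choose $c_0\geq1$ so that the closed half-spaces beyond open walls miss $E^\pm$.

\begin{lemma}\label{barrier}
Suppose that $Q$ embeds in a piece $P$ with no open directions, and with no signs if $N=n-1$. Then $\G'$ contains a $\tau$-barrier of size $\lesssim|P|$, which is flat if $N=n-1$.
\end{lemma}

\begin{proof}
We may assume that $P=\widetilde P/\Delta$ with $Q\subset\widetilde P\subset\XX$. Recall that a vertex $v$ has a unique nearest vertex $q$ in a convex subcomplex. The walls which bound the subcomplex and separate it from $v$ are those of the edges at $q$ leading towards $v$, and they cross pairwise.

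Let $E$ be the complement of the closed half-spaces beyond the open walls which bound $Q$. It is open and contains $\NN_2(\DD)$, and also $E^\pm$ if $N=n$. For generic $z\in E$, let $q(z)\in Q$ be nearest to $v_z$. The directions at $q(z)$ leading towards $v_z$ have signs, so they leave $\widetilde P$. Thus $q(z)$ is also the vertex of $\widetilde P$ nearest to $v_z$. If $\g\in\Delta$ and $\g z\in E$, then $\g q(z)=q(\g z)\in Q$, so $\g=1$. Hence $E$ embeds in $\HH^N/\Delta$.

If $N=n-1$, then $\widetilde P=\XX$, so $L/\Delta$ is closed and has size $\lesssim|P|$. The orthogonal projection of $E^\pm$ to $L$ lies in the ball of radius $\log\coth(\tau/2)\leq R$. So $\Delta$ is a flat barrier, with $C=\NN_2(L)$.

If $N=n$, each wall bounding $\widetilde P$ has a sign, by (P1). Let $U^\pm$ be the union of the open half-spaces cut off from $\widetilde P$ by those of sign $\pm$. These sets are disjoint, by (P2) and the first paragraph. The second paragraph shows that $E^\pm$ misses $U^\mp$. The complement $C_0$ of $U^+\cup U^-$ is convex and $\Delta$-invariant, and contains $\NN_2(\DD)$. A generic $z\in C_0$ has $v_z\in\widetilde P$, so $C_0/\Delta$ has size $\lesssim|P|$. Choose a smooth function on $V$ equal to $\pm1$ on the image of $E^\pm\cup(U^\pm-\NN_1(C_0))$. Let $S$ be the preimage of a regular value in $(-1,1)$, and let $C=\NN_1(C_0)$.
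\end{proof}

Since $|Q|\lesssim\tau^{2-n}$, taking $P=Q\times Y$ gives size $\lesssim[\G:\G']\tau^{2-n}$. To remove the index, we let many parts of $Q$ share one completion.

Fix a label $s_0$, call its walls {\it cutting walls}, and fix $0<r<R$. The {\it depth} of a vertex is the number of cutting walls $w$ with $d(w,B(o,r))>\lambda$ that it lies beyond. A {\it cap} $K$ is a component of the set of vertices of $Q$ of positive depth. Since cutting walls are disjoint, $K$ is the part of $Q$ beyond a single cutting wall $F$. Let $K'\subset K$ be the set of vertices of depth at most $2$. We regard a convex subset of $Q$, such as $K$ or $K'$, as a piece by making the edges of $Q$ which leave it open.

A {\it family} consists of a cap $K$, its {\it model}, and some elements $\g\in\G$ which are distinct modulo $\G'$. We require that each $\g K$ be a cap, and that $\g$ preserve the depth of each vertex of $K$ and the status in $Q$ of each direction there. The caps $\g K$ are the {\it members} of the family.

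\begin{lemma}\label{share}
Take a finite collection of families in which no cap occurs twice as a member, and let $Q_0$ be $Q$ with all the members removed. Then $Q$ embeds in a piece with no open directions and at most
\[
|Y|\Big(|Q_0|+\sum|K|+|Y|\sum|K'|\Big)
\]
vertices, where the sums run over the families. It has signs only if $Q$ does.
\end{lemma}

\begin{proof}
Consider a family with model $K$ and wall $F$. The maps $\g v\mapsto(v,\pi(\g v))$ embed its members in $K\times Y$. Their images are disjoint, since $\G/\G'$ acts freely on $Y$.

We first form a small piece $P_0$ from $Q_0$ and one copy of $K'\times Y$ for each family. In $K'\times Y$, make $((v,y),s)$ open whenever $(v,s)$ is a direction whose wall is $F$, or is an open wall crossing $F$. This condition is unchanged by $v\mapsto\bar tv$ for $t\perp s$, so we still have a piece. Then, for each member $\g K$ and each $v\in K$ adjacent to $F$, join $(v,\pi(\g v))$ to $s_0\g v\in Q_0$ by an edge labelled $s_0$.

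To check (P1) at these edges, let $t\perp s_0$ be defined at $\pi(\g v)$. Then $(v,t)$ is a direction of $Q$ whose wall crosses $F$. If it is open or signed, then $t$ has that same status at both ends of the new edge. If it is an edge, then $tv\in K'$ is adjacent to $F$, and the new edges for $v$ and $tv$ are opposite sides of a square. So $P_0$ is a piece.

Now take the disjoint union of $P_0\times Y$ and one copy of $K\times Y$ for each family. It has no open directions, and has the stated number of vertices. Call an edge of $K\times Y$ a {\it seam} if it joins $(v,y)$ to $(s_0v,s_0y)$, where $v$ has depth $1$ and $s_0v$ has depth $2$. Each seam also lies in $K'\times Y\subset P_0$, so it has a twin in the diagonal of $P_0\times Y$.

Let $F'$ be the wall between $v$ and $s_0v$. No open wall $w$ crosses both $F$ and $F'$. Indeed, both meet $\NN_\lambda(\DD)\subset B(o,R+3)$, so by \eqref{tangent} and \eqref{open} both would pass within $17$ of the point of $w$ nearest to $o$, contrary to (W2). Hence no direction with label $t\perp s_0$ at an end of a seam was made open in $P_0$. Such a $t$, if defined at $y$, therefore either has the same sign along the seam and its twin, or carries them to another seam and its twin. It follows that we still have a piece after exchanging the depth $2$ ends of every seam and its twin.

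Send $Q_0$, and the depth $1$ vertices of the members, to the diagonal of $P_0\times Y$. Send the remaining vertices of the members to the sets $K\times Y$. After the exchange, this embeds $Q$.
\end{proof}

\section{Equidistribution}

Lemma \ref{share} is useful when most of $Q$ lies in large families. We show that this happens when the lattice is in random position.

Let $\mu$ denote Haar probability measure on $\G\backslash G$ or $\G'\backslash G$. Congruence subgroups have a uniform spectral gap \cite{BS,Clozel}, and hence uniform decay of matrix coefficients \cite[\S3]{KM}. That is, there are $a,l>0$, independent of $\G'$, such that for all $h\in G$ and smooth real $\psi$ on $\G'\backslash G$,
\begin{equation}\label{mix}
\Big|\int\psi(x)\psi(xh)\,d\mu-\Big(\int\psi\,d\mu\Big)^2\Big|\lesssim e^{-a\,d(o,ho)}\|\psi\|_{C^l}^2.
\end{equation}
We allow the constant $a>0$ to decrease from line to line.

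Let $B_\eta$ be the open $\eta$-ball about $1\in G$ in a left-invariant Riemannian metric. Conjugation by $h$ expands this metric by a factor $\lesssim e^{d(o,ho)}$. A random point $x\in\G\backslash G$ is {\it $\eta$-spread} if
\[
\Pr(x\in\cE)\leq\tfrac32\,\mu(\cE B_\eta)\quad\text{for all }\cE\subset\G\backslash G.
\]
For $x=\G g$, put $\G_x=g^{-1}\G g$ and $\G'_x=g^{-1}\G'g$.

\begin{proposition}\label{random}
There is a constant $A$ such that the following holds for all large $D$. Suppose that $[\G:\G']\leq D$ and $\tau\leq D^{-A}$. Let $x$ be a random point such that $xh$ is $D^{-A}$-spread for every $h\in H$ with $d(o,ho)\leq R$. Then, with probability at least $1-1/D$, the group $\G'_x$ contains a $\tau$-barrier of size $\lesssim\tau^{2-n}$, which is flat if $N=n-1$.
\end{proposition}

\begin{proof}
Choose constants $A_1,A_2,A_3,A$, each large compared with the ones before it, and put
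\[
T=A_1\log D,\quad\beta=D^{-A_2},\quad T'=A_3\log D,\quad\eta=D^{-A},\quad\kappa=[\G:\G'].
\]
For $x=\G g$, apply the previous section to $\G_x$, $\G'_x$ and the walls translated by $g^{-1}$. Take $r=R-T$, and take $\lambda\in[2,3]$ uniformly at random, independently of $x$.

Let $\cA$ be a maximal $1$-separated subset of the sphere of radius $r$ about $o$ in $L$, so that $|\cA|e^{(n-2)T}\lesssim\tau^{2-n}$. For $\alpha\in\cA$ choose $h_\alpha\in H$ with $h_\alpha o=\alpha$, in such a way that all the $h_{\alpha'}h_\alpha^{-1}$ fix $o$. The wall $F$ of a cap $K$ misses $B(o,r)$ and passes within $3$ of $\DD$. By \eqref{tangent}, the segments from $o$ to points on or beyond $F$ all pass boundedly close to one $\alpha\in\cA$. So $p(K)\subset B(\alpha,T+c_1)$ with $c_1$ bounded. {\it Assign} $K$ to one such $\alpha$. Let
\[
Q_\alpha=\{v\in Q: d(p(v),\alpha)\leq T+c_1+1\}.
\]
Since $p(Q)\subset\NN_6(\DD)$, we have $|Q_\alpha|\lesssim e^{(n-2)T}$, and the number of vertices of $Q$ lying in no $Q_\alpha$ is $\lesssim e^{(n-2)r}\lesssim\tau^{2-n}/D$. We describe three ways in which $\alpha$ may be bad, each of probability at most $D^{-3}$.

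(1) {\it More than $e^{(n-2)T}/D$ vertices of $Q_\alpha$ have depth at most $2$.}

Let $\Omega$ be a component of the complement of the cutting walls. Its stabilizer acts cocompactly on $\overline\Omega$ and is not a lattice. Such a group has critical exponent less than $N-1$ \cite{Sullivan,Tukia}, so $\vol(\Omega\cap B(z,t))\lesssim e^{(N-1-a)t}$ for $z\in\Omega$. Thus a $\mu$-random segment of length $t$ crosses no cutting wall with probability $\lesssim e^{-at}$. By subdividing, the same holds with ``boundedly many'' in place of ``no''. Moving a frame by $B_\eta$ moves its segment of length $T/2$ by less than $1$, and so changes the number of crossings by a bounded amount. Hence the bound for $t=T/2$ also holds for an $\eta$-spread frame.

Cover $\NN_6(\DD)\cap B(\alpha,T+c_1+1)$ by $\lesssim e^{(n-2)T}$ balls of bounded radius, with $1$-separated centers $z\in\DD$. The centers in $B(o,r+T/2)$ lie in a ball of radius $3T/4+O(1)$, so they number $\lesssim e^{3(n-2)T/4}$. Suppose that the ball about another center $z$ contains $p(v)$ for a vertex $v$ of depth at most $2$. Then the part of $[o,z]$ between radii $r$ and $r+T/2$ crosses boundedly many cutting walls, because each one either counts towards the depth of $v$, or passes near $z$, or passes near the point at radius $r$. This has probability $\lesssim e^{-aT}$. So the expected number of vertices in question is $\lesssim e^{(n-2-a)T}$, and Markov's inequality gives the bound if $A_1$ is large.

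(2) {\it Some wall $w$ meeting $B(\alpha,2T)$ has $|d(w,Z)-\lambda|\leq\sqrt\beta$, where $Z$ is one of $\DD$, $L$, $B(o,r)$.}

Since $\lambda$ is uniform, this has probability $\lesssim e^{2NT}\sqrt\beta$, which is small enough if $A_2$ is large.

For the third condition, cover $\G\backslash G$ by $\lesssim\beta^{-\dim G}$ balls of radius $\beta$. Each has $\kappa$ lifts to $\G'\backslash G$. Put $\theta=\beta^{\dim G}/\kappa$. For each lifted ball choose a smooth $\psi\geq0$ equal to $1$ on the concentric ball of radius $2\beta$, with $\|\psi\|_{C^l}\lesssim\beta^{-l}$ and $\int\psi\,d\mu\leq c_2\theta$, where $c_2$ is bounded. Partition $\cA$ into {\it clusters} of diameter at most $3T'$, each with at least $e^{T'}$ points. For instance, use the Voronoi cells of a maximal $e^{T'-r}$-separated set of directions at $o$.

(3) {\it In the cluster $\cC$ of $\alpha$, more than $2c_2\theta|\cC|$ of the points $\G'gh_{\alpha'}$, $\alpha'\in\cC$, lie in one lifted ball.}

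This depends only on $xh_\alpha$, since $\G'$ is normal. If it occurs and $A$ is large, then every $y\in\G'gh_\alpha B_\eta$ satisfies
\[
\frac1{|\cC|}\sum_{\alpha'\in\cC}\psi(yh_\alpha^{-1}h_{\alpha'})>2c_2\theta
\]
for one of the functions $\psi$. All but a fraction $\lesssim e^{-T'/2}$ of the pairs in $\cC$ are at least $T'/(2n)$ apart. So by \eqref{mix}, the left side has variance $\lesssim\beta^{-2l}e^{-aT'}$ with respect to $\mu$. There are $\lesssim\theta^{-1}$ functions $\psi$, and $xh_\alpha$ is $\eta$-spread. By Chebyshev's inequality, (3) has probability $\lesssim\theta^{-3}\beta^{-2l}e^{-aT'}$, which is small enough if $A_3$ is large.

With probability at least $1-1/D$, at most $|\cA|/D$ points are bad. Assume this from now on, and call the other points good.

Claim: Suppose that $\alpha$ is good, $\g\in\G_x$, and $\g h_\alpha\in h_{\alpha'}B_{2\beta}$. Then every cap assigned to $\alpha'$ is $\g K$ for a cap $K\subset Q_\alpha$ on which $\g$ preserves depth and status.

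We have $\g=(h_{\alpha'}h_\alpha^{-1})k$, where $k$ moves each point of $B(\alpha,10T)$ by less than $\sqrt\beta$. The first factor preserves the three sets $Z$ and the sides of $L$. Each $Z$ is convex and contains $\alpha$, and projection to $Z$ shrinks lengths outside $\NN_1(Z)$ by a factor of at least $\cosh1>3/2$. So if a wall meets $B(\alpha,2T+1)$ and comes within $\lambda'\in[1,3]$ of $Z$, it does so inside $B(\alpha,10T)$. Since (2) fails, a wall $w$ meeting $B(\alpha,2T)$ therefore has $d(w,Z)>\lambda$ exactly when $d(\g w,Z)>\lambda$. In that case $Z$ lies on the side of $w$ containing $\alpha$, and on the side of $\g w$ containing $\g\alpha$. Signs are preserved as well. The other walls do not separate $\alpha$ from a vertex $v$ with $p(v)\in B(\alpha,3T/2)$, and their images do not separate $\alpha'$ from $\g v$. So for all such $v$, the map $\g$ preserves membership and non-membership in $Q$, depth and status. The claim follows.

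Attach each good $\alpha$ to one ball of the cover containing $xh_\alpha$. Consider a ball, and fix one point $\alpha_0$ attached to it, if there is any. For each $\alpha$ attached to it we get $\g_\alpha\in\G_x$ with $\g_\alpha h_{\alpha_0}\in h_\alpha B_{2\beta}$, whose class modulo $\G'_x$ records the lifted ball containing $\G'gh_\alpha$. Since (3) fails at good points, each class occurs at most $2c_2\theta|\cA|$ times. So these $\alpha$ can be divided into at most $2c_2\theta|\cA|$ groups, with distinct classes within each group. For each group and each cap $K\subset Q_{\alpha_0}$, form the family with model $K$ and those $\g_\alpha$ from the group for which $\g_\alpha K$ is a cap assigned to $\alpha$.

By the claim, the members of these families are exactly the caps assigned to good points, each occurring once. Summing over the balls, and using that (1) fails at each $\alpha_0$, we get
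\[
\sum|K|\lesssim\beta^{-\dim G}\theta|\cA|e^{(n-2)T}\lesssim\frac{\tau^{2-n}}{\kappa},\qquad\sum|K'|\lesssim\frac{\tau^{2-n}}{\kappa D}.
\]
A vertex of $Q_0$ lies in no $Q_\alpha$, or lies in $Q_\alpha$ for a bad $\alpha$, or has depth $0$ and lies in $Q_\alpha$ for a good $\alpha$. So $|Q_0|\lesssim\tau^{2-n}/D$. Since $|Y|\lesssim\kappa\leq D$, Lemma \ref{share} gives a piece with $\lesssim\tau^{2-n}$ vertices, and Lemma \ref{barrier} gives the barrier.
\end{proof}

From now on $N=n$ unless stated otherwise. Our random lattices come from a standard form of the equidistribution of Hecke points; compare \cite{COU}.

\begin{lemma}\label{walk}
There are a constant $A'$ and a random walk on $\G\backslash G$, preserving $\mu$ and commuting with right translations, with the following properties.
\begin{itemize}
\item[(a)] For each $j\geq1$ there is $\G'=\G(I')$ of index at most $e^{A'j}$ in $\G$, such that $\G'_x<\G_x\cap\G_y$ whenever $y$ can be reached from $x$ in $j$ steps.
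\item[(b)] For $\eta\leq1/2$ and any starting point, the position after $j\geq A'\log(1/\eta)$ steps is $\eta$-spread.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pp$ be a prime not dividing $2I$, and let $G_\pp$ be the spin group of $f$ over the completion at $\pp$. Since $f$ is unimodular in at least five variables, $G_\pp$ is almost simple of rank at least $2$, so it has property (T). Define $\G^\pp$ like $\G$, but allowing denominators at $\pp$. Its lift is a lattice in $\Spin(f,\RR)\times G_\pp$, and is dense in each factor by strong approximation. (See \cite{Margulis} for these facts.) So the only $G_\pp$-invariant functions on the quotient are constants, and $L^2(\G\backslash G)$ is the space of functions invariant under the stabilizer $U<G_\pp$ of $\OO_\pp^{n+1}$. By property (T), averaging over a large symmetric compact $U$-bi-invariant subset of $G_\pp$ has norm $\omega<1$ on functions of mean zero. This average defines the walk. Each step has the form $\G g\mapsto\G ug$, with $u$ in a fixed finite union of double cosets of $\G$ in $\G^\pp$.

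If $u$ is a product of $j$ such elements, then $u^{\pm1}$ has entries in $\pp^{-cj}$ for a fixed integer $c$. So $\G'=\G(I\pp^{2cj})$ satisfies $u\G'u^{-1}<\G$, which gives (a).

For (b), let $x_j$ be the position after $j$ steps, and let $b$ be uniform in $B_\eta$. The density of $x_0b$ has $L^2$ norm $\lesssim\eta^{-\dim G/2}$, and $\mu(\cE B_\eta)\gtrsim\eta^{\dim G}$ for nonempty $\cE$. By Cauchy--Schwarz,
\[
\Pr(x_j\in\cE)\leq\Pr(x_jb\in\cE B_\eta)\leq\big(1+O(\omega^j\eta^{-\dim G})\big)\mu(\cE B_\eta).\qedhere
\]
\end{proof}

\section{Systoles}

\begin{theorem}\label{systole}
For each $n\geq4$ there is a constant $C_n$ such that, for every sufficiently small $\e>0$, there is a closed hyperbolic $n$-manifold $M$ with
\[
|\sys(M)-\e|\leq C_n\e^3,\qquad\vol(M)\leq C_n\e^{2-n}.
\]
It is the double of a compact manifold with totally geodesic boundary. Its unique shortest geodesic is the double of an orthogeodesic, and has trivial holonomy.

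Conversely, a closed hyperbolic $n$-manifold containing a primitive closed geodesic of length at most $\e$ with trivial holonomy has volume at least $\e^{2-n}/C_n$.
\end{theorem}

\begin{proof}
The converse is the known bound mentioned in the introduction. A pure translation of length $\ell$ moves each point within $\log(1/\ell)-O(1)$ of its axis by less than the Margulis constant. So a tube of that radius embeds, and its volume is $\gtrsim\ell\cdot\ell^{1-n}$.

For the construction, put
\[
j_0=\Big\lfloor\frac{\log(1/\e)}{AA'}\Big\rfloor,\qquad j_1=\Big\lfloor\frac{j_0}{2A(A')^2}\Big\rfloor,\qquad D_i=e^{A'j_i}.
\]
Fix an integer $m$, depending only on $n$, with $mj_1\geq4A'\log(1/\e)$ for all small $\e$. Let $\tau=\e/(16(m+1))$, so that $\tau\leq D_i^{-A}$. A {\it barrier} will now mean a $\tau$-barrier whose size obeys the bound in Proposition \ref{random}. If $\Delta$ is a barrier, we say that $g\Delta g^{-1}$ is a barrier {\it centered on} $gL$, and we move $\DD$, $E^\pm$ and $C$ by $g$.

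Choose $y_0$ according to the $H$-invariant probability measure on the closed orbit $\G\backslash\G H$. Walk $j_0$ steps to get $y_1$, and then $j_1$ steps at a time to get $y_2,\dots,y_{m+1}$. Call this chain {\it good} if $\G_{y_i}\cap\G_{y_{i+1}}$ contains a barrier centered on $L_{4i\tau}$ for each $0\leq i\leq m$, which is flat for $i=0$.

For $i=0$ this fails with probability at most $1/D_0$, by Lemma \ref{walk}(a) and Proposition \ref{random} with $N=n-1$. Let $i\geq1$ and $t=4i\tau$. The law of $y_i$ is $H$-invariant, and is $D_1^{-2A}$-spread by Lemma \ref{walk}(b). For $h\in H$ with $d(o,ho)\leq R$, we have $y_ia_th=(y_ih)(h^{-1}a_th)$. The second factor stays in a fixed compact set, since $te^R\lesssim1$. So $y_ia_th$ is $D_1^{-A}$-spread when $\e$ is small. By Proposition \ref{random} with $x=y_ia_t$, the condition for $i$ fails with probability at most $1/D_1$. Thus for small $\e$ the chain is good with probability at least $9/10$.

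Let $\cE$ be the set of endpoints $y_{m+1}$ of good chains, and let $\eta=\e^4$. Since $y_{m+1}$ is $\eta$-spread, $\mu(\cE B_\eta)\geq3/5$. Let $\iota\in G$ be a half-turn which exchanges $L_t$ with $L_{\e/2-t}$ for all $t$. Then $\cE B_\eta\iota$ meets $\cE B_\eta$. So there are good chains $(y_i)$ and $(y'_i)$ with $y'_{m+1}=y_{m+1}k$, where $k$ is within $O(\e^4)$ of $\iota$. Let $\Lambda_1,\dots,\Lambda_{2m+1}$ be the lattices
\[
\G_{y_1},\ \dots,\ \G_{y_{m+1}}=k\G_{y'_{m+1}}k^{-1},\ \dots,\ k\G_{y'_1}k^{-1}.
\]
We have barriers $\Delta_0,\dots,\Delta_{2m+1}$, centered in order on
\[
L,\ L_{4\tau},\ \dots,\ L_{4m\tau},\ kL_{4m\tau},\ \dots,\ kL_{4\tau},\ kL,
\]
such that $\Delta_{j-1},\Delta_j<\Lambda_j$, and the first and last are flat. Write $V_j,S_j,C_j,\DD_j,E_j^\pm$ for their data, naming the sides so that $E_j^+$ lies in the direction of increasing $t$.

The unit normal of $kL_t$ is within $O(\e^4)$ of that of $L_{\e/2-t}$, up to sign. Taking inner products, we see that $L$ and $kL$ have a common perpendicular $\sigma\subset B(o,1)$ of length $\e/2+O(\e^3)$. Likewise, for $1\leq j\leq 2m+1$ we can choose a hyperplane $\Pi_j=L_{t_j}\subset E_{j-1}^+\cap E_j^-$ whose distances to $\partial E_{j-1}^+$ and $\partial E_j^-$ lie in $[\tau/2,4\tau]$ and are realized in $B(o,1)$. Let $\Theta_j=\langle\Delta_{j-1},\Delta_j\rangle<\Lambda_j$ and $W_j=\HH^n/\Theta_j$.

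Claim: $W_j$ is obtained by removing the half-space above $\Pi_j$ from $V_{j-1}$, removing the half-space below $\Pi_j$ from $V_j$, and gluing along $\Pi_j$. Moreover, the convex hull of $\Theta_j(C_{j-1}\cup C_j)$ has quotient of size $\lesssim\tau^{2-n}$.

The first statement is the combination argument of \cite{Agol}. The two half-spaces embed, so the gluing is a complete hyperbolic manifold, and its fundamental group $\Delta_{j-1}*\Delta_j$ acts on $\HH^n$ as $\Theta_j$.

For the second, the complements of $E_{j-1}^+$ and $E_j^-$ project orthogonally into a disk $\Pi_j'\subset\Pi_j$ of radius $\log(1/\tau)+O(1)$ centered near $o$. This disk meets $C_{j-1}$ and $C_j$, and lies within bounded distance of each of $\DD_{j-1}$ and $\DD_j$. Every other $\Theta_j$-translate of $\Pi_j$ lies in one of the two complements, and the preimage of $\Pi_j'$ under the projection is convex. So a segment joining two points of $\Theta_j\Pi_j'$ crosses translates of $\Pi_j$ only inside translates of $\Pi_j'$. Two consecutive crossings are within bounded distance of one translate of $C_{j-1}$ or $C_j$, and hence so is the segment between them. Thus $\Theta_j(C_{j-1}\cup C_j)$ is quasiconvex with a bounded constant, and its convex hull lies in a bounded neighborhood of it. This proves the claim.

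Take a bounded neighborhood of this hull which contains $\Pi_j'$ and the $1$-neighborhood of the hull. Since $\Lambda_j$ is conjugate to $\G$, Lemma \ref{linear} embeds its quotient in a closed manifold $X_j$ of volume $\lesssim\tau^{2-n}$ which covers $\HH^n/\G$. Then $X_j$ contains disjoint copies of $S_{j-1}$ and $S_j$, with neighborhoods isometric to those in $V_{j-1}$ and $V_j$.

For $1\leq j\leq2m$, cut $X_j$ and $X_{j+1}$ along $S_j$, and glue the negative side in each to the positive side in the other. Near the gluing the result is isometric to $V_j$. So we get a closed hyperbolic manifold $M'$, possibly disconnected, of volume $\lesssim m\tau^{2-n}\lesssim\e^{2-n}$. It contains disjoint totally geodesic hypersurfaces $S_0$ and $S_{2m+1}$.

The part of $\sigma$ between $\Pi_j$ and $\Pi_{j+1}$ lies in $\NN_2(\DD_j)$. So its image in $V_j$ avoids both removed half-spaces, and runs from $V_j^-$ to $V_j^+$. Send its points in $V_j^-$ to $X_j$, and its points in $V_j^+$ to $X_{j+1}$. Send the initial and final parts of $\sigma$ to $X_1$ and $X_{2m+1}$. This defines a geodesic arc in $M'$, which meets $S_0\cup S_{2m+1}$ only at its ends, and does so orthogonally. Cut $M'$ along $S_0\cup S_{2m+1}$, let $M_0$ be the component containing $\sigma$, and let $M$ be the double of $M_0$. The double of $\sigma$ is a primitive closed geodesic of length $\e+O(\e^3)$. It corresponds to the product of the reflections in $L$ and $kL$, so its holonomy is trivial.

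It remains to see that it is the unique shortest geodesic. Let $c<\min(1,\sys(\HH^n/\G))$ be a small constant, and let $\zeta$ be a closed geodesic in $M$ of length less than $c$. Fold $\zeta$ onto $M_0$. It must meet some $S_j$, since every $X_j$ covers $\HH^n/\G$. So it consists of arcs in the manifolds $X_j$ with ends on the hypersurfaces, and these arcs lift to the $W_j$. Suppose that no lift meets the hyperplane $\Pi_j\subset W_j$. Then all the arcs end on a single $S_j$, and fit together to form a closed geodesic in $V_j$. (If $j=0$ or $2m+1$, they lie in $S_j$.) This is impossible, since $V_j$ covers $\HH^n/\G$.

So some arc meets a hyperplane $\Pi_j$, at a point within $c$ of $S_{j-1}\cup S_j$, and hence within $c$ of $\partial E_{j-1}^+\cup\partial E_j^-$. This point lies in $\Pi_j'$, within $\log(c/\tau)+O(1)$ of $\sigma$. The disk $\Pi_j'$ misses the hypersurfaces, so it persists in $M_0$. Thus some point of $\zeta$ lies on a loop of length $\lesssim\e c/\tau\lesssim c$ which is freely homotopic to the double of $\sigma$. If $c$ is small enough, the Margulis lemma shows that $\zeta$ is a multiple of that geodesic.
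\end{proof}

\section{Conclusion}

\begin{question}\label{all}
For $n\geq4$, does every closed hyperbolic $n$-manifold $M$ satisfy $\vol(M)\gtrsim\sys(M)^{2-n}$?
\end{question}

We have not been able to decide this. By Theorem \ref{systole}, no stronger inequality can hold for small systoles. The inequality does hold if the shortest geodesic has trivial holonomy. By \cite{BK}, it also holds if that geodesic crosses a closed embedded totally geodesic hypersurface. For general holonomy the Margulis tube can be much smaller, and Reznikov's estimate \cite{Reznikov} gives only the exponent $(n-3)/(n+1)$ in place of $n-2$.

The upper bound extends to all holonomies. This gives volume control for short twisted geodesics, whose existence was shown in \cite{HZ} by a regluing along totally geodesic hypersurfaces.

\begin{theorem}
Let $n\geq4$, let $\rho\in\SO(n-1)$ be a rotation about the axis of $a_t$, and let $\e$ be small. There is a torsion-free cocompact lattice in $\Isom^+(\HH^n)$ of covolume $\lesssim\e^{2-n}$ which contains an element within $O(\e^4)$ of $a_\e\rho$.
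\end{theorem}

\begin{proof}
In the proof of Theorem \ref{systole}, take $\tau=\e/(8(m+1))$, omit $y_0$ and the flat barrier, and let $y_1$ have law $\mu$. The chain is good with probability tending to $1$. So the starting points from which it is good with probability at least $9/10$ have measure more than $1/2$. Let $\iota$ be a half-turn exchanging $L_t$ and $L_{-t}$, and choose $z$ such that $z$ and $z\iota$ are both such starting points.

By Lemma \ref{walk}(b), the $\e^4$-neighborhoods of the two sets of good endpoints each have measure at least $3/5$. So there are good chains with $y_1=z$, $y_1'=z\iota$ and $y'_{m+1}\iota=y_{m+1}k$, where $k$ is within $O(\e^4)$ of $a_\e\rho$. After conjugating the second chain by $\iota$, we have $2m$ barriers centered on the hyperplanes $L_{\pm4i\tau}$, $1\leq i\leq m$. Consecutive barriers lie in a common lattice, and $k$ conjugates the lowest lattice $\G_{y'_{m+1}\iota}$ to the highest lattice $\G_{y_{m+1}}$.

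Extend this sequence periodically by $k$, and form and reglue the manifolds $X_j$ as before, with indices modulo $2m$. The result is closed and has volume $\lesssim\e^{2-n}$. Near $o$ the axis of $k$ is within $O(\e^3)$ of that of $a_t$, so it maps into this manifold just as $\sigma$ did. Its image is a closed geodesic which corresponds to $k$.
\end{proof}

\end{document}
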